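\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sO}{\mathsf O}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
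\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{On the Strong Feller Property and the Failure of Weak Uniqueness for Stochastic Damping Hamiltonian Systems with Measurable Coefficients and State-Dependent Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies stochastic damping Hamiltonian systems that switch among countably many regimes, when the noise coefficient, the damping, the force and the switching rates are only measurable and the rates may be unbounded. A Markov solution always exists, and the transition probabilities of every Markov solution are locally H\"older continuous in total variation. Thus the strong Feller property requires no regularity of the coefficients. Weak uniqueness holds for continuous noise coefficients, but it fails for measurable ones in every dimension. The counterexample has one degree of freedom, is uniformly elliptic in the velocity, and is smooth outside a Cantor set. Exponential ergodicity and large deviations are obtained for each Markov solution under drift conditions. As an illustration, we exhibit a damped harmonic oscillator with two exponentially ergodic Markov solutions whose invariant measures differ.

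\medskip
\noindent{\bf 2020 MR Subject Classification.} 60J60, 60H10, 60J27, 35H10, 60F10.
\end{abstract}

\section{Introduction}

Let $Z(t)=(X(t),Y(t))\in\R^{2d}$ be the position and velocity of a damped particle driven by noise. Let $\La(t)$, with values in a finite or infinite set $\Sb\subset\{1,2,\dots\}$, describe its environment. The motion is given by
\begin{equation}\label{XY}
\begin{cases}
\dd X(t)=Y(t)\,\dd t,\\
\dd Y(t)=-\bigl[c(Z(t),\La(t))Y(t)+\nabla_xV(X(t),\La(t))\bigr]\dd t+\sigma(Z(t),\La(t))\,\dd B(t),
\end{cases}
\end{equation}
where $B$ is a $d$-dimensional Brownian motion, and
\begin{equation}\label{La}
\La\text{ jumps from $k$ to $l\ne k$ at rate }q_{kl}(Z(t)).
\end{equation}
Here $c$ is the damping matrix, $V$ the potential and $\sigma$ the noise coefficient. The Duffing, Li\'enard and van der Pol oscillators are examples with $d=1$.

Without switching, weak well-posedness, the strong Feller property, exponential convergence and large deviations were established by \cite{Wu}. The system \eqref{XY}--\eqref{La} was studied by \cite{XZW}. Their Theorems 4.3 and 5.5 give a unique weak solution and the strong Feller property when $\sigma$ is $C^\infty$, $c$ and $\nabla V$ are continuous, and the rates are measurable with
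\begin{equation}\label{old}
\sup_k\sum_{l\ne k}\sup_zq_{kl}(z)<\infty .
\end{equation}
Versions with jump noise and with delay appear in \cite{XZZa,XZZb}. \cite{Cheng} proves minorization and exponential ergodicity for more degenerate switching diffusions, with smooth coefficients and continuous, locally bounded rates. For a single regime, weak uniqueness with continuous $\sigma$ is due to \cite{Brunick}, \cite{Priola} and \cite{Menozzi}. Measurable $\sigma$ has only recently become accessible. \cite{HZ} proved Krylov's estimate, weak existence, and Harnack inequalities for strong solutions of the associated kinetic equation. See also \cite{Zhu} for the stationary case with $d=1$, and \cite{LMMNSZ}, who present a proof of the key Aleksandrov estimate found by the AI system GPT-6 Astra.

This paper asks whether the two theorems of \cite{XZW} survive when all regularity assumptions on the coefficients, as well as \eqref{old}, are dropped. For the strong Feller property the answer is yes. Theorem \ref{thm-exist} provides a Markov solution for locally bounded measurable coefficients and rates. Theorem \ref{thm-sF} shows that \emph{every} Markov solution is locally H\"older continuous in total variation, whether or not it explodes. These results use two estimates of \cite{HZ}, quoted in Lemma \ref{lem-HZ}. If $\sigma$ is continuous, the solution is also unique.

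For uniqueness with measurable $\sigma$ the answer is no. When $d\ge3$ this can be read off from the examples of \cite{Nad} and \cite{Saf}, by letting $\sigma$ depend on $y$ alone. In low dimension one might expect the opposite. Uniformly elliptic diffusions with measurable coefficients are unique in law on the line, even with time-dependent coefficients, and in the plane \citep[Exercises 7.3.3 and 7.3.4]{SV}. Nevertheless, Theorem \ref{thm-non} shows that uniqueness in law fails for the planar, time-homogeneous equation
\begin{equation}\label{basic}
\dd X=Y\,\dd t,\qquad \dd Y=\sigma_*(X,Y)\,\dd B,
\end{equation}
with a function $\sigma_*$ that lies between two positive constants and is smooth outside a Cantor subset of $\{y=0\}$. The same $\sigma_*$ destroys uniqueness for \eqref{XY}--\eqref{La} in every dimension, from every initial state, and for all admissible $V$, $c$ and rates. We know of no earlier counterexample for $d=1$ or $d=2$.

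The mechanism is as follows. After a time change, $Y$ is a Brownian motion and $\dot X=\beta(X,Y)Y$. Make $\beta$ so large in a layer $|y|\lesssim\delta$ that an excursion across the layer moves $X$ by an amount of order $\lambda$, to the right or left according to the sign of $Y$. There are about $1/\delta$ such excursions per unit time. If $\delta\ll\lambda\ll\sqrt\delta$, the displacements cancel and the layer is almost invisible. However, an imbalance between its two sides is amplified by the factor $\lambda/\delta$. We fill the layer with small copies of the whole picture and iterate. An imbalance placed in the $n$th generation is then felt at scale one, however large $n$ is. Amplification through infinitely many scales is the principle behind \cite{Nad} and \cite{Saf}. The cancellation used here was suggested by the principal values of \cite{BY}.

Finally, Theorems \ref{thm-erg} and \ref{thm-LDP} extend the Lyapunov criteria of \cite{XZW} for exponential ergodicity and large deviations to every Markov solution. Example \ref{ex-two} shows that the equilibrium can depend on the solution chosen.

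We use the following notation. Put $z=(x,y)$, $a=\sigma\sigma^T$, $b=-cy-\nabla_xV$ and $q_k=\sum_{l\ne k}q_{kl}$. The Lebesgue measure of $\Gamma$ is $|\Gamma|$, the open unit ball of $\R^d$ is $\mathbb B$, and $\|\cdot\|$ is the total variation norm. The constant $C$ may change from line to line.

\section{Preliminary results}

The generator of \eqref{XY}--\eqref{La} is
\[
\A f(z,k)=\LL_kf(z,k)+\sum_{l\ne k}q_{kl}(z)\bigl(f(z,l)-f(z,k)\bigr),
\]
where $\LL_kf=\tfrac12\tr(a(z,k)\nabla_y^2f)+\langle y,\nabla_xf\rangle+\langle b(z,k),\nabla_yf\rangle$. The next assumption is in force throughout. It is implied by Assumption 2.2 of \cite{XZW}.

\begin{Assumption}\label{ass}
For each $k\in\Sb$:
\begin{itemize}
\item[(i)] $V(\cdot,k)$ is locally Lipschitz and bounded below, and $\nabla_xV$ is a locally bounded Borel version of its gradient;
\item[(ii)] $c(\cdot,k)$ is Borel and locally bounded, and $\langle c(z,k)y,y\rangle\ge-C_k|y|^2$ for some $C_k$;
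\item[(iii)] $\sigma(\cdot,k)$ is Borel and bounded, and $a(\cdot,k)$ is uniformly positive definite on each compact set;
\item[(iv)] the functions $q_{kl}\ge0$, $l\ne k$, are Borel, and $q_k$ is locally bounded.
\end{itemize}
\end{Assumption}

Unbounded rates may cause explosion, so paths have a lifetime $\zeta\in(0,\infty]$. On $[0,\zeta)$, $Z$ is continuous and $\La$ is c\`adl\`ag, and $|Z|\vee\La$ is unbounded there if $\zeta<\infty$. After $\zeta$ the path sits at a cemetery point, where functions are set to zero. Let $T_n$ and $S_n$ be the first times at which $|Z|\vee\La\ge n$ and $|Z|\ge n$, respectively. Let $\tau=\tau_1,\tau_2,\dots$ be the switching times.

\begin{Definition}
A \emph{solution} from $(z,k)$ is a law on paths starting at $(z,k)$ under which
\[
f(Z(t\wedge T_n),\La(t\wedge T_n))-\int_0^{t\wedge T_n}\A f(Z(s),\La(s))\,\dd s
\]
is a martingale, for all $n$ and all bounded $f$ that are $C^2$ in $z$. A \emph{Markov solution} is a Borel family $(\Pb^{z,k})$ of solutions, one from each initial state, with the Markov property at deterministic times. Its semigroup is denoted by $P_t$. When all rates vanish and $k$ is fixed, we speak of solutions \emph{for $\LL_k$}.
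\end{Definition}

As usual, a solution satisfies \eqref{XY} on $[0,\zeta)$ for some Brownian motion, and its jumps have the compensator prescribed by \eqref{La}. Conditioning at a stopping time gives again a solution, started from the current state.

Fix $\nu\in(0,1]$. A \emph{kinetic It\^o process} with constant $\nu$ is a process with
\[
\dd X=Y\dd t,\qquad \dd Y=b_t\,\dd t+\sqrt{a_t}\,\dd B,\qquad |b_t|\le\nu^{-1},\quad \nu I\le a_t\le\nu^{-1}I,
\]
where $b_t$ and $a_t$ are progressively measurable. It may start at any time from any point. Up to time $T_n$, the component $Z$ of a solution agrees with such a process. For $e=(t,x,y)$ and $r>0$ put
\[
G_{e,r}(t',x',y')=(t+r^2t',\ x+r^3x'+r^2t'y,\ y+ry').
\]
For $r\le1$, the map $G_{e,r}^{-1}$ sends graphs of kinetic It\^o processes to graphs of kinetic It\^o processes with the same constant. For fixed $e'$, the affine map $e\mapsto G_{e,r}(e')$ preserves volume and tends to the identity as $r\to0$. Hence, for bounded Borel sets $\Gamma,K\subset\R^{1+2d}$,
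\begin{equation}\label{L1}
\lim_{r\to0}\int_\Gamma\bigl|\{e'\in K:G_{e,r}(e')\notin\Gamma\}\bigr|\,\dd e=0 .
\end{equation}
Let $\Pi_-=[0,1]\times\mathbb B\times\mathbb B$ and $\Pi_+=[9,10]\times\mathbb B\times\mathbb B$.

\begin{Lemma}[\citealp{HZ}]\label{lem-HZ}
There are $p<\infty$ and $p_0>0$, depending only on $d$ and $\nu$, with the following properties.
\begin{itemize}
\item[(a)] A kinetic It\^o process started at time $s$ satisfies
\[
\E\int_s^{s+T}|f(t,Z(t))|\,\dd t\le C(d,\nu,T)\|f\|_{L^p}.
\]
\item[(b)] Let $\bar a$ be Borel with $\nu I\le\bar a\le\nu^{-1}I$. If $w\in C^{1,2}(\R\times\R^{2d})$ is nonnegative and
$\partial_tw+\langle y,\nabla_xw\rangle+\frac12\tr(\bar a\nabla_y^2w)\le0$, then
\[
\Bigl(\int_{\Pi_+}w^{p_0}\Bigr)^{1/p_0}\le C(d,\nu)\inf_{\Pi_-}w .
\]
\end{itemize}
\end{Lemma}

Part (b) is their Theorem 1.1(i). For $b_t=0$, part (a) is the dual form of their Theorem 2.7. A bounded drift is added by Girsanov's theorem and the Cauchy--Schwarz inequality.

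We also need the classical support property. If $Z$ is a kinetic It\^o process and $\gamma$ is a smooth path with $\gamma(0)=Y(0)$, then
\begin{equation}\label{support}
\Pb\Bigl(\sup_{t\le T}|Y(t)-\gamma(t)|<\e\Bigr)>0\qquad\text{for all }T,\e>0 .
\end{equation}
Indeed, by Girsanov's theorem we may give $Y$ the drift $\dot\gamma-N(Y-\gamma)$ until it leaves the tube. Then $|Y-\gamma|^4$ has drift at most $C/N$, so the exit probability is at most $CT/(N\e^4)$. Since $Z$ is bounded inside the tube, \eqref{support} also holds for solutions for $\LL_k$.

Part (b) concerns smooth functions, and we have no equation in the strong sense for the semigroup of a general Markov solution. The next lemma transfers (b) to arbitrary kinetic It\^o processes. It uses the averaged coefficient familiar from the work of Krylov and of \cite{Gyongy}.

\begin{Lemma}\label{lem-occ}
There is $p_*=p_*(d,\nu)\in(0,1)$ such that, for every kinetic It\^o process started in $\Pi_-$ and every Borel set $\Gamma\subset\Pi_+$ with $|\Gamma|\ge|\Pi_+|/2$,
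\[
\Pb\Bigl(\int\one_\Gamma(t,Z(t))\,\dd t>0\Bigr)\ge p_* .
\]
\end{Lemma}

\begin{proof}
By Girsanov's theorem and the Cauchy--Schwarz inequality we may assume $b_t=0$. Let $f\ge0$ be bounded and Borel, with compact support in $(8,11)\times\R^{2d}$. Let $h_f(e)$ be the infimum of $1-\E\exp(-\int f(t,Z(t))\dd t)$ over all driftless kinetic It\^o processes with constant $\nu$ started at $e$.

\emph{Step 1.} We claim that for every Borel set $\Gamma_0\subset\Pi_+$,
\begin{equation}\label{hf}
\inf_{\Pi_-}h_f\ge C^{-1}|\Gamma_0|^{1/p_0}\inf_{\Gamma_0}h_f .
\end{equation}
By Lemma \ref{lem-HZ}(a) we may take $f$ smooth. Let $Z$ start at $(s,z)\in\Pi_-$. Replacing $a_t$ by its backward moving averages and passing to the limit afterwards, we may take $a_t$ continuous in $t$.

Let $\Phi_t(x,y)=(x+ty,y)$. Let $\xi$ be independent of everything else, with density $\varpi$ proportional to $\exp(-\sqrt{1+|\cdot|^2/\e^2})$. For $s\le t\le11$ set
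\[
\tilde Z(t)=Z(t)+\Phi_{t-s}\xi,\qquad D_t=\exp\Bigl(-\int_s^tf(u,\tilde Z(u))\,\dd u\Bigr),
\]
and, for $z'\in\R^{2d}$,
\begin{align*}
m_t(z')&=\varpi\bigl(\Phi_{s-t}(z'-Z(t))\bigr)\exp\Bigl(-\int_s^tf\bigl(u,Z(u)+\Phi_{u-t}(z'-Z(t))\bigr)\dd u\Bigr),\\
\bar a(t,z')&=\E[a_tm_t(z')]\big/\E[m_t(z')].
\end{align*}
Changing variables from $\xi$ to $\tilde Z(t)$ gives, for bounded Borel $g$,
\begin{equation}\label{mimic}
\E\bigl[D_t\,\bigl(a_t-\bar a(t,\tilde Z(t))\bigr)\,g(\tilde Z(t))\bigr]=0 .
\end{equation}
Each spatial derivative of $m_t$ is bounded by a constant times $m_t$. So $\bar a$ has bounded continuous spatial derivatives of all orders, and $\nu I\le\bar a\le\nu^{-1}I$. Extend $\bar a$ constantly in time outside $[s,11]$.

Let $v(e)=\E\exp(-\int f)$, computed along the driftless kinetic diffusion with coefficient $\bar a$ started at $e$. Then $v\in C^{1,2}$, its spatial derivatives are bounded on bounded time intervals, and
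\[
\partial_tv+\langle y,\nabla_xv\rangle+\tfrac12\tr(\bar a\nabla_y^2v)=fv
\]
\citep[Section 2.9]{Krylov}. Lemma \ref{lem-HZ}(b) applies to $w=1-v\ge h_f$, so on $\Pi_-$ the function $w$ is at least the right side of \eqref{hf}. It\^o's formula for $D_tv(t,\tilde Z(t))$, together with \eqref{mimic}, gives $1-\E D_{11}=\E w(s,z+\xi)$. Letting $\e\to0$ proves \eqref{hf}.

\emph{Step 2.} Choose $R$ so that a driftless process started at the origin leaves $\{|z|\le R\}$ before time $1$ with probability at most $1/8$. Put $K=[0,1]\times\{|z|\le R\}$. Consider a driftless process started at $e\in\Gamma$, during its first $r^2$ units of time. By scaling and Lemma \ref{lem-HZ}(a), the mean fraction of this time spent outside $\Gamma$ is at most
\[
\tfrac18+C\bigl|\{e'\in K:G_{e,r}(e')\notin\Gamma\}\bigr|^{1/p}.
\]
By \eqref{L1}, for some small $r$ this is at most $1/4$ on a set $\Gamma_0\subset\Gamma$ with $|\Gamma_0|\ge|\Gamma|/2$. From points of $\Gamma_0$, the time spent in $\Gamma$ is therefore at least $r^2/2$ with probability at least $1/2$. Thus $f=2r^{-2}\one_\Gamma$ satisfies $h_f\ge1/4$ on $\Gamma_0$. The probability in the lemma is at least $\inf_{\Pi_-}h_f$, so \eqref{hf} completes the proof.
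\end{proof}

\begin{Lemma}\label{lem-first}
Let $\Pb$ be a solution from $(z,k)$. Then $\zeta=\lim_n\tau_n$ almost surely. Moreover, there is a solution $\Pb_k$ for $\LL_k$ from $z$ such that, for every nonnegative predictable functional $F$ of $Z$ and every $l\ne k$,
\begin{align}
\E[F_t;\,t<\tau]&=\E_k\Bigl[F_t\exp\Bigl(-\int_0^tq_k(Z(s))\,\dd s\Bigr)\Bigr],\label{kill}\\
\E[F_\tau;\,\tau<\infty,\ \La(\tau)=l]&=\int_0^\infty\E[F_t\,q_{kl}(Z(t));\,t<\tau]\,\dd t.\label{jump}
\end{align}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem-HZ}(a), $Z$ spends no time in null sets. Mollifying $V$ therefore shows that the chain rule holds for $V(X(t),k)$. Let $\mathcal H=1+|y|^2/2+V(x,k)-\inf V(\cdot,k)$. Before $\tau\wedge\zeta$, the drift of $\mathcal H(Z(t))$ is $\frac12\tr a-\langle cY,Y\rangle\le C\mathcal H$. Hence
\begin{equation}\label{energy}
\Pb\Bigl(\sup_{s<t\wedge\tau\wedge\zeta}|Y(s)|\ge n\Bigr)\le2e^{Ct}\mathcal H(z)\,n^{-2}.
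\end{equation}
Since $\dot X=Y$, there is no explosion before $\tau$. By conditioning, there is none between consecutive switches, which gives $\zeta=\lim\tau_n$.

The process $N_t=\one_{\{t<\tau\}}\exp\int_0^tq_k(Z(s))\dd s$ is a local martingale of finite variation, and it is bounded up to time $n\wedge S_n$. It is orthogonal to continuous martingales. So under $N_{n\wedge S_n}\cdot\Pb$ there is no switch before $n\wedge S_n$, and $Z$ solves the martingale problem for $\LL_k$ up to that time. These laws are consistent and obey \eqref{energy}. They therefore extend to a solution $\Pb_k$ \citep[Theorem 1.3.5]{SV}, which satisfies \eqref{kill}. Finally, \eqref{jump} is the compensation formula.
\end{proof}

\section{Strong Feller property}

We prove the regularity estimate first, because the construction of solutions depends on it. As in Lemma 5.1 of \cite{XZW}, switching enters only through the small probability of an early jump. The iteration with tails is of the kind used for jump processes by \cite{BL}.

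\begin{Theorem}\label{thm-sF}
Let $k\in\Sb$ and $R\ge1$. Choose $\nu$ so that on $\{|z|\le5R\}$, in regime $k$,
\[
|b|\le\nu^{-1},\qquad q_k\le\nu^{-1},\qquad\nu I\le a\le\nu^{-1}I .
\]
There are $\alpha,C>0$, depending only on $d$ and $\nu$, such that every Markov solution satisfies
\[
\bigl\|P_T((z,k),\cdot)-P_T((z_0,k),\cdot)\bigr\|\le C\biggl(\frac{|x-x_0|^{1/3}+|y-y_0|}{1\wedge\sqrt T}\biggr)^{\alpha}
\]
for all $T>0$ and $|z|,|z_0|\le R$. In particular, every Markov solution is strong Feller, and hence strong Markov.
\end{Theorem}

\begin{proof}
Fix a Borel function $0\le f\le1$ and put $u(t,z)=P_{T-t}f(z,k)$. Let $\theta\ge4$, to be chosen, and set
\[
e_0=(0,z_0),\qquad r_n=(1\wedge\sqrt T)\theta^{-n},\qquad \Pi^n=G_{e_0,r_n}(\Pi_-).
\]
The sets $\Pi^n$ decrease and lie over $\{|z|<5R\}$. Let $\omega_n$ be the oscillation of $u$ on $\Pi^n$, and put $\omega_{-1}=1$.

Fix $n\ge1$. Write $r=r_n$ and $m=\inf_{\Pi^{n-1}}u$. The set $G_{e_0,r}(\Pi_+)$ lies in $\Pi^{n-1}$. We assume that its subset $\Gamma$ on which $u\ge m+\omega_{n-1}/2$ has at least half of its measure. Otherwise the same argument applies to $1-u$.

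Take $(s,z)\in\Pi^n$ and start the process from $(z,k)$ at time $s$. Put $t_1=10r^2$ and $I_t=\int_s^t\one_\Gamma(t',Z(t'))\dd t'$. For $1\le j\le n$, let $A_j$ be the event that during $[s,t_1]$ there is no switch and $(t,Z(t))$ stays in $\Pi^{n-j}$. Let $A_{n+1}$ be the whole space. We claim that
\begin{equation}\label{events}
\Pb(A_j^c)\le C\theta^{-2j},\qquad\Pb\bigl(A_1\cap\{I_{t_1}>0\}\bigr)\ge p_*-C\theta^{-2}.
\end{equation}
To see this, replace $(b,a)$ by $(0,I)$ after the first switch or exit from $\{|z|<5R\}$, and rescale by $G_{e_0,r}^{-1}$. The result is a kinetic It\^o process $Z'$ started in $\Pi_-$. On $[0,10]$ it satisfies $\E\sup|Y'|^2\le C$ and $|X'|\le1+10\sup|Y'|$. So it leaves the rescaled $\Pi^{n-j}$ with probability at most $C\theta^{-2j}$. A switch before time $t_1$ and before the exit has probability at most $10r^2/\nu\le C\theta^{-2j}$. This proves the first bound in \eqref{events}. The second then follows from Lemma \ref{lem-occ}.

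Let $U_t=P_{T-t}f(Z(t),\La(t))$. For each fixed $t$, this is the conditional expectation of $f(Z(T),\La(T))$ given the past. For $N>0$ consider the random probability measure on $[s,t_1]$
\[
\mu_N(\dd t)=N\one_\Gamma(t,Z(t))e^{-NI_t}\,\dd t+e^{-NI_{t_1}}\delta_{t_1}(\dd t).
\]
Its weights are adapted, so Fubini's theorem gives $u(s,z)=\E\int U_t\,\mu_N(\dd t)$. On $A_1$ the integral is at least $m+\frac12\omega_{n-1}(1-e^{-NI_{t_1}})$. On $A_{j+1}\setminus A_j$ it is at least $m-\omega_{n-j-1}$. Let $N\to\infty$ and use \eqref{events}, with $\theta$ so large that $C\theta^{-2}\le p_*/2$. This bounds $u-m$ from below on $\Pi^n$ and yields
\[
\omega_n\le\Bigl(1-\frac{p_*}4\Bigr)\omega_{n-1}+C\sum_{j=1}^n\theta^{-2j}\omega_{n-j-1}.
\]
Put $\gamma=1-p_*/8$, and enlarge $\theta$ so that
\[
(1-p_*/4)\gamma^{-1}+C\sum_{j\ge1}\theta^{-2j}\gamma^{-j-1}\le1 .
\]
By induction, $\omega_n\le\gamma^n$. Since $(0,z)\in\Pi^n$ whenever $|x-x_0|^{1/3}+|y-y_0|<r_n$, the estimate follows with $\alpha=\log(1/\gamma)/\log\theta$.
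\end{proof}

\section{Special case without switching}

In this section $k$ is fixed and all rates vanish. By \eqref{energy}, solutions do not explode. Let $\LL_k^0$ be the operator $\LL_k$ with $b=0$. The following argument is that of \citet[Lemma 1.1]{Wu}.

\begin{Lemma}\label{lem-Gir}
For each $z$, Girsanov's transformation is a bijection from the solutions for $\LL_k^0$ onto the solutions for $\LL_k$ starting at $z$. It takes Markov solutions to Markov solutions.
\end{Lemma}

\begin{proof}
Let $\Pb^0$ be a solution for $\LL_k^0$, and put
\[
M_t=\exp\Bigl(\int_0^t\langle a^{-1}b,\dd Y\rangle-\frac12\int_0^t\langle a^{-1}b,b\rangle\,\dd s\Bigr).
\]
Under $M_{t\wedge S_n}\cdot\Pb^0$, the process solves the problem for $\LL_k$ up to $t\wedge S_n$. By \eqref{energy}, $\E^0[M_{t\wedge S_n};S_n\le t]\to0$. Hence $M$ is a martingale, and it defines a solution for $\LL_k$. The same argument with $1/M$ gives the inverse map. The Markov property is preserved because $M$ is a multiplicative functional.
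\end{proof}

If $a(\cdot,k)$ is bounded, continuous and positive definite at each point, the martingale problem for $\LL_k^0$ is well posed \citep{Priola}. By Lemma \ref{lem-Gir} so is the problem for $\LL_k$, and its solutions form a Markov solution.

\begin{Theorem}\label{thm-limit}
Let $a_n$ be continuous symmetric matrix functions converging almost everywhere to $a(\cdot,k)$. Assume that they are bounded, and positive definite on each compact set, uniformly in $n$. Let $\Pb_n^z$ be the solution from $z$ with $a_n$ in place of $a$. Then, along a subsequence, $\Pb_n^z$ converges weakly for every $z$, and the limits form a Markov solution for $\LL_k$.
\end{Theorem}

\begin{proof}
The bound \eqref{energy} is uniform in $n$, so $\{\Pb_n^z\}$ is tight, locally uniformly in $z$. Choose a subsequence that converges for $z$ in a countable dense set. For bounded continuous $F$ and $0<t_1<\dots<t_m$, the functions $z\mapsto\E_n^zF(Z(t_1),\dots,Z(t_m))$ are equicontinuous, by the Markov property and Theorem \ref{thm-sF}. They therefore converge locally uniformly. It follows that $\Pb_n^z\to\Pb^z$ for every $z$, and that the Markov property passes to the limit.

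By Lemma \ref{lem-HZ}(a), for each $j$ and $t$,
\[
\E_n^z\int_0^{t\wedge S_j}|h(Z(s))|\,\dd s\le C_{j,t}\|h\|_{L^{p_j}}
\]
uniformly in $n$. This bound passes to $\Pb^z$, first for continuous $h$ by lower semicontinuity and then for Borel $h$. For $f\in C_c^\infty$, the approximating generators applied to $f$ are uniformly bounded, have a common compact support, and converge almost everywhere to $\LL_kf$. Also $\sup_n\Pb_n^z(S_j\le t)\to0$ as $j\to\infty$. So for large $n$ they can all be replaced, together with $\LL_kf$, by one bounded continuous function, at an arbitrarily small cost in the martingale identity. That identity therefore passes to the limit.
\end{proof}

\section{General state-dependent switching case}

\begin{Theorem}\label{thm-exist}
Under Assumption \ref{ass} the following hold.
\begin{itemize}
\item[(a)] The system \eqref{XY}--\eqref{La} has a Markov solution.
\item[(b)] If $a(\cdot,k)$ is continuous for every $k$, there is exactly one solution from each $(z,k)$.
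\item[(c)] If $\sup_{z,k}q_k(z)<\infty$, no solution explodes.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) Mollify $a(\cdot,k)$ and apply Theorem \ref{thm-limit}. This gives a Markov solution for each $\LL_k$, which is strong Markov by Theorem \ref{thm-sF}. Starting from $(z,k)$, run it until $\int_0^tq_k(Z(s))\dd s$ exceeds an independent standard exponential variable. Then move to regime $l$ with probability $q_{kl}(Z)/q_k(Z)$, restart from the current position, and repeat. By the piecing-out theorem \citep{INW,Meyer}, this is a Markov process with lifetime $\lim\tau_n$. It satisfies \eqref{XY} between switches, and its jumps have the compensator given by \eqref{La}. The number of switches before $t\wedge T_n$ has finite mean, so the path is unbounded if $\lim\tau_n<\infty$. It\^o's formula now shows that we have a solution.

(b) The solution $\Pb_k$ in Lemma \ref{lem-first} is unique. So \eqref{kill} and \eqref{jump} determine the law of the path up to and including time $\tau$. By conditioning, the law is determined up to each $\tau_n$, and $\tau_n\uparrow\zeta$.

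(c) The mean number of switches before $t\wedge\zeta$ is at most $t\sup_{z,k} q_k(z)$, and $\zeta=\lim\tau_n$.
\end{proof}

\begin{Remark}
Theorems \ref{thm-sF} and \ref{thm-exist} contain Theorems 4.3 and 5.5 of \cite{XZW}. Condition \eqref{old} implies the hypothesis of (c), and that hypothesis is used only to exclude explosion.
\end{Remark}

\section{Failure of uniqueness}\label{sec-non}

We now show that continuity cannot be dropped from Theorem \ref{thm-exist}(b). Until Theorem \ref{thm-non}, $x$ and $y$ are real variables and the arguments are deterministic. For a positive function $\beta$ let
\[
\K_\beta=\partial_y^2+\beta y\,\partial_x,\qquad\K=\K_1,\qquad u_0=x-y^3/6 .
\]
Note that $\K u_0=0$. We use the three rectangles
\[
\sC=[-6,6]\times[-2,2],\qquad\sD=[-20,20]\times[-10,10],\qquad\sE=[-32,32]^2 .
\]
Coefficients will be modified in $\sC$, sources will fill $\sD$, and test functions will be supported in $\sE$. Fix three smooth cutoffs with values in $[0,1]$:
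\begin{itemize}
\item $\chi(y)$ is even, equals $1$ on $[-1,1]$, and is supported in $(-2,2)$;
\item $\vartheta(x)$ equals $1$ on $[-5,5]$ and is supported in $(-6,6)$;
\item $\omega(x,y)$ equals $1$ on $\sC$ and is supported in the interior of $\sD$.
\end{itemize}
In the next two lemmas, constants do not depend on the small parameter $\delta>0$.

\subsection{A barrier}

\begin{Lemma}\label{lem-bar}
There are $C,c_1>0$ such that for all small $\delta$ some $\Theta\in C^2(\R^2)$, supported in $\sE$, satisfies
\begin{align}
&|\Theta|+|\nabla\Theta|+|\Theta_{xx}|+|\Theta_{xy}|+\delta|\Theta_{yy}|\le C,\label{B1}\\
&\K\Theta\ge|\Theta_y|\quad\text{outside }\sD,\label{B2}\\
&\K\Theta\ge3+c_1\delta^{-1}\one_{\sC\cap\{|y|\le80\delta\}}-C\delta^{-1}\one_{\sJ}\quad\text{on }\sD,\label{B3}
\end{align}
where $\sJ=\{|x|\le3,\ \delta/2\le|y|\le\delta\}$.
\end{Lemma}

\begin{proof}
Let $\phi\ge0$ be smooth, with $\phi(t)=0$ for $|t|\le1/2$ and $\phi(t)=|t|$ for $|t|\ge1$. Put
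\[
g_0=768-(x^2+xy+y^2),\qquad g_1=9-x^2-\delta\phi(y/\delta),
\]
\[
\Theta=\Theta_0+\Theta_1+\Theta_2=M_0(g_0)_+^m+M_1(g_1)_+^m+\omega\sqrt{y^2+\delta^2}.
\]
The constants $m$, $M_0$, $M_1$ will be chosen large, in this order and independently of $\delta$. Then \eqref{B1} is clear. We have $\{g_0\ge0\}\subset\sE$ and $g_0\ge68$ on $\sD$. The functions $\Theta_1$ and $\Theta_2$ are supported in $\sD$.

First, for suitable constants $c_1,C_2>0$,
\[
\K\Theta_2\ge\omega\delta^2(y^2+\delta^2)^{-3/2}-C_2\ge2c_1\delta^{-1}\one_{\sC\cap\{|y|\le80\delta\}}-C_2 .
\]
Next,
\[
\K\Theta_0-|\partial_y\Theta_0|=M_0m(g_0)_+^{m-2}\bigl[(m-1)(\partial_yg_0)^2+g_0(\K g_0-|\partial_yg_0|)\bigr].
\]
Let $\sO=(-2,2)\times(-1,1)$. The derivative $\partial_yg_0$ vanishes only on the line $x=-2y$. On that line $\K g_0=3y^2-2$, which is at least $1$ outside $\sO$. So $|\partial_yg_0|$ is bounded below on the compact set $\{g_0\ge0,\ \K g_0\le|\partial_yg_0|\}\setminus\sO$. For large $m$ the bracket is therefore positive on $\{g_0>0\}\setminus\sO$. This gives \eqref{B2}. For large $M_0$ it also gives $\K\Theta_0\ge C_2+3$ on $\sD\setminus\sO$.

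For $|y|\ge\delta$ and large $m$,
\[
\K\Theta_1=M_1m(g_1)_+^{m-2}(m-1-2xyg_1)\ge M_1(g_1)_+^{m-2}.
\]
Since $g_1\ge4$ on $\sO\cap\{|y|\ge\delta\}$, a large $M_1$ makes $\K(\Theta_0+\Theta_1)\ge C_2+3$ there. Thus \eqref{B3} holds where $|y|\ge\delta$. It also holds where $|x|>3$, because $\Theta_1$ vanishes there. Where $|x|\le3$ and $|y|<\delta/2$, we have $\K(\Theta_0+\Theta_1)\ge-C$, which is absorbed by $c_1/\delta$ for small $\delta$. On $\sJ$, \eqref{B3} follows from \eqref{B1}.
\end{proof}

\subsection{One generation}

Put $\lambda=\delta^{2/3}$. Let $s_i=40\lambda i$, where $i$ ranges over the integers with $|s_i|\le4$. Choose a smooth function $H:\R\to\R$ with $H'>0$ that maps each interval $[s_i-20\lambda,s_i+20\lambda]$ onto itself, is the identity outside these intervals, and satisfies
\[
H(x)=s_i+\lambda\delta^{-3}(x-s_i)\qquad\text{for }|x-s_i|\le6\delta^3 .
\]
In particular $|H(x)-x|\le40\lambda$. Define diffeomorphisms of $\R^2$ by
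\[
\T_i(x,y)=\Bigl(\frac{H(x)-s_i}\lambda,\ \frac y\delta\Bigr),
\]
and write $\sC_i,\sD_i,\sE_i$ for the preimages of $\sC,\sD,\sE$ under $\T_i$. For small $\delta$, all $\sE_i$ lie in the strip
\[
\Sigma=\{|x|<5,\ |y|<40\delta\}\subset\sC .
\]
The sets $\sD_i$ tile a substrip of $\Sigma$, and each point lies in at most two of the $\sE_i$. Since $32+6<40$, we have $\sE_i\cap\sC_j=\emptyset$ for $i\ne j$. On $\sC_i$, the map $\T_i$ is the kinetic dilation $((x-s_i)/\delta^3,\,y/\delta)$.

\begin{Lemma}\label{lem-gen}
For all small $\delta$ there are $\beta,U\in C^\infty(\R^2)$ with $\beta>0$, a function $\Psi\in C^2(\R^2)$, and numbers $|\mu_i|\le C$, with the following properties.
\begin{itemize}
\item[(a)] Outside $\sC$ we have $\beta=1$, $U=u_0$ and $\Psi=\Theta$. Also $\beta=1$ on each $\sC_i$.
\item[(b)] On $\Sigma$, for every $F\in C^2$ and every positive function $\hat\beta$,
\[
\K_{\beta\cdot(\hat\beta\circ\T_i)}(F\circ\T_i)=\delta^{-2}(\K_{\hat\beta}F)\circ\T_i .
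\]
\item[(c)] $\K_\beta U=0$ everywhere. On $\sC_i$, the function $U-\lambda u_0\circ\T_i$ is an affine function of $y$ alone, and $\Psi-\mu_iU$ is constant.
\item[(d)] $\K_\beta\Psi\ge2-C\delta^{-1}\sum_i\one_{\sD_i}$ on $\sD$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Step 1: the coefficient.} Let $\psi(0)=0$ and $\psi'(t)=\int_t^\infty s\chi(s/40)\,\dd s$. Then $\psi$ is bounded, $\psi'=0$ for $|t|\ge80$, and $\psi(t)=\psi'(0)t-t^3/6$ for $|t|\le40$. Define
\[
\xi(x,y)=x+\chi(y)\bigl[H(x)-x+(\lambda-\delta^3)\vartheta(x)\psi(y/\delta)\bigr],\qquad U=\xi-y^3/6 .
\]
Outside $\sC$ we have $\xi=x$. Where $\vartheta'=0$, the derivative $\xi_x$ is a convex combination of $1$ and $H'$. Where $\vartheta'\ne0$, we have $H'=1$ and $\xi_x=1+O(\lambda)$. Thus $U_x=\xi_x>0$. Moreover,
\[
-\frac{U_{yy}}y=\begin{cases}1+(\lambda\delta^{-3}-1)\,\vartheta(x)\,\chi\bigl(y/(40\delta)\bigr),&|y|\le1,\\ 1+O(\lambda),&|y|\ge1.\end{cases}
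\]
So $\beta=-U_{yy}/(yU_x)$ is smooth and positive, equals $1$ outside $\sC$, and satisfies
\[
\K_\beta U=0,\qquad\K_\beta\xi=y .
\]
On $\Sigma$, writing $(s,t)=\T_i(x,y)$, we find
\begin{equation}\label{inS}
\begin{gathered}
\beta=\frac{\lambda}{\delta^3H'(x)},\qquad \xi=s_i+\lambda s+(\lambda-\delta^3)\psi(t),\\
U=s_i+(\lambda-\delta^3)\psi'(0)t+\lambda u_0(s,t).
\end{gathered}
\end{equation}
The formula for $\beta$ gives (b), and it gives $\beta=1$ on $\sC_i$. The formula for $U$ gives the assertion about $U$ in (c).

\emph{Step 2: the barrier in the coordinates $(\xi,y)$.} Let $\tilde\Theta(x,y)=\Theta(\xi(x,y),y)$. Since $\K_\beta\xi=y$,
\[
\K_\beta\tilde\Theta=\bigl(\K\Theta+2\xi_y\Theta_{xy}+\xi_y^2\Theta_{xx}\bigr)\quad\text{with $\Theta$ and its derivatives taken at }(\xi,y).
\]
On $\sC\cap\{|y|\le80\delta\}$ we have $\xi_y=O(\lambda/\delta)$, so the last two terms are $O(\delta^{-2/3})$. Elsewhere they are $O(\lambda)$. The map $(x,y)\mapsto(\xi,y)$ preserves $\sC$ and $\sD$. Hence for small $\delta$ these terms are absorbed by the positive terms in \eqref{B3}. If $(\xi,y)\in\sJ$, then $|y|\le\delta$ and $|H(x)|\le3+C\lambda$, so $(x,y)$ lies in some $\sD_i$. Therefore $\tilde\Theta$ satisfies the inequality in (d).

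\emph{Step 3: flattening on $\sC_i$.} Let $\mu_i=\Theta_x(s_i,0)$ and
\[
r_i=\bigl[\tilde\Theta-\Theta(s_i,0)-\mu_i(U-s_i)\bigr]\circ\T_i^{-1}.
\]
For $(s,t)\in\sD$ we have $r_i(s,t)=F_i(\xi,\delta t)+\mu_i\delta^3t^3/6$. Here $\xi$ is given by \eqref{inS}, and
\[
F_i(x,y)=\Theta(x,y)-\Theta(s_i,0)-\mu_i(x-s_i).
\]
The function $\xi-s_i$ and its first two derivatives in $(s,t)$ are $O(\lambda)$. By \eqref{B1}, at the points $(\xi,\delta t)$ we have $F_i=O(\lambda^2+\delta)$, $\partial_xF_i=O(\lambda)$ and $\partial_y^2F_i=O(1/\delta)$. The remaining derivatives of order at most two are bounded. The chain rule gives
\[
\|r_i\|_{C^2(\sD)}\le C(\lambda^2+\delta)\le C\delta .
\]
Set $\Psi=\tilde\Theta-\sum_i(\omega r_i)\circ\T_i$. Then $\Psi=\Theta$ outside $\sC$, and $\Psi=\Theta(s_i,0)+\mu_i(U-s_i)$ on $\sC_i$. By (b), the $i$th correction changes $\K_\beta\tilde\Theta$ by at most $C\delta^{-2}\delta\,\one_{\sD_i}$. This proves (d).
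\end{proof}

\subsection{Iteration and the counterexample}

\begin{Proposition}\label{prop-key}
There are $\kappa,\delta\in(0,1)$, smooth functions $\beta_n^\pm$ with values in one compact subinterval of $(0,\infty)$, and functions $\varphi_n^\pm\in C^2(\R^2)$ supported in $\sE$, such that:
\begin{itemize}
\item[(a)] $\pm\K_{\beta_n^\pm}(u_0+\varphi_n^\pm)\ge\kappa\bigl(\one_{\sD}+|\partial_y\varphi_n^\pm|\bigr)$ for all $n$;
\item[(b)] $\varphi_n^\pm$ converges uniformly to a function $\varphi^\pm$;
\item[(c)] there are a function $\beta_*$, equal to $1$ outside $\sC$, and compact sets $\sF_n\subset\sC\cap\{|y|\le2\delta^n\}$ decreasing to a Cantor set $\sF$, such that $\beta_n^+=\beta_n^-=\beta_*$ outside $\sF_n$.
\end{itemize}
\end{Proposition}

\begin{proof}
Fix $\delta$ so small that Lemmas \ref{lem-bar} and \ref{lem-gen} apply, that $3\lambda<1$, and that
\begin{equation}\label{gain}
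\tfrac12\lambda\delta^{-2}=\tfrac12\delta^{-4/3}\ge C\delta^{-1},
\end{equation}
where $C$ is the constant in Lemma \ref{lem-gen}(d). We then choose $\e>0$ small, with $\e|\Theta_x|\le1/2$, and finally $\kappa\le\e$ small. We shall prove that
\begin{equation}\label{ind}
\Delta_n^\pm:=\pm\K_{\beta_n^\pm}(u_0+\varphi_n^\pm)\ge\e\one_{\sD}+\kappa|\partial_y\varphi_n^\pm| .
\end{equation}

Start with $\beta_0^\pm=1\pm\frac14y\vartheta(x)\chi(y)\in[\frac12,\frac32]$ and $\varphi_0^\pm=\pm\e\Theta$. Then
\[
\Delta_0^\pm=\e\K\Theta+\tfrac14y^2\vartheta\chi\,(1\pm\e\Theta_x)\ge\e\K\Theta+\tfrac18y^2\vartheta\chi .
\]
On $\sJ$ the last term is at least $\delta^2/32$. So \eqref{B3} gives $\Delta_0^\pm\ge3\e$ on $\sD$ once $\e$ is small. Together with \eqref{B2}, this proves \eqref{ind} for $n=0$ and small $\kappa$.

Let $v^\pm=U\pm\e\Psi$ and $\gamma_i^\pm=1\pm\e\mu_i\in[\frac12,\frac32]$. By Lemma \ref{lem-gen}(d) and \eqref{gain}, the left side of
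\begin{equation}\label{one}
\pm\K_\beta v^\pm+\e\lambda\delta^{-2}\sum_i\gamma_i^\pm\one_{\sD_i}\ge\e\one_{\sD}+\kappa|\partial_y(v^\pm-u_0)|
\end{equation}
is at least $2\e$ on $\sD$. Outside $\sD$ we have $v^\pm-u_0=\pm\e\Theta$, and \eqref{B2} applies. Hence \eqref{one} holds everywhere for small $\kappa$. This fixes $\kappa$.

Define recursively
\[
\beta_{n+1}^\pm=\beta\prod_i\beta_n^\pm\circ\T_i,\qquad
\varphi_{n+1}^\pm=v^\pm-u_0+\lambda\sum_i\gamma_i^\pm\,\varphi_n^\pm\circ\T_i .
\]
By induction $\beta_n^\pm=1$ outside $\sC$. So $\beta_{n+1}^\pm$ equals $\beta_n^\pm\circ\T_i$ on $\sC_i$ and equals $\beta$ outside $\bigcup_i\sC_i$. In particular, all $\beta_n^\pm$ take values in the union of $[\frac12,\frac32]$ and the range of $\beta$. We claim that
\begin{equation}\label{rec}
\Delta_{n+1}^\pm=\pm\K_\beta v^\pm+\lambda\delta^{-2}\sum_i\gamma_i^\pm\,\Delta_n^\pm\circ\T_i .
\end{equation}
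Outside $\bigcup_i\sC_i$, this follows from Lemma \ref{lem-gen}(b) with $\hat\beta=1$, because $\Delta_n^\pm=\pm\K\varphi_n^\pm$ outside $\sC$. On $\sC_i$, the terms with index $j\ne i$ vanish, since $\sE_j\cap\sC_i=\emptyset$. By Lemma \ref{lem-gen}(c), on $\sC_i$ we have $\K_\beta v^\pm=0$ and
\[
u_0+\varphi_{n+1}^\pm=\lambda\gamma_i^\pm(u_0+\varphi_n^\pm)\circ\T_i+(\text{an affine function of }y).
\]
So Lemma \ref{lem-gen}(b) with $\hat\beta=\beta_n^\pm$ gives \eqref{rec} there too.

Insert \eqref{ind} into \eqref{rec}, and use \eqref{one} together with
\[
|\partial_y(\varphi_n^\pm\circ\T_i)|=\delta^{-1}|\partial_y\varphi_n^\pm|\circ\T_i\le\delta^{-2}|\partial_y\varphi_n^\pm|\circ\T_i .
\]
This gives \eqref{ind} for $n+1$ and proves (a).

Each point lies in at most two of the $\sE_i$. Hence
\[
\|\varphi_{n+2}^\pm-\varphi_{n+1}^\pm\|_\infty\le3\lambda\|\varphi_{n+1}^\pm-\varphi_n^\pm\|_\infty,
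\]
which proves (b).

Finally, let $\sF_0=\sC$ and $\sF_{n+1}=\bigcup_i\T_i^{-1}\sF_n$. The set $\sF_n$ is a finite union of disjoint rectangles of size $12\delta^{3n}\times4\delta^n$ centered on $\{y=0\}$. By induction on $n$, all $\beta_m^\pm$ with $m\ge n$ coincide outside $\sF_n$. Their common value defines $\beta_*$ outside $\sF=\bigcap\sF_n$, and we put $\beta_*=1$ on $\sF$. This proves (c).
\end{proof}

Define
\[
\sigma_*=\sqrt{2/\beta_*}.
\]
This function lies between two positive constants, is constant outside $\sC$, and is $C^\infty$ outside the Cantor set $\sF\subset\{y=0\}$.

\begin{Theorem}\label{thm-non}
Let $d\ge1$, and let $V$, $c$ and $(q_{kl})$ be any coefficients satisfying Assumption \ref{ass}. Take $\sigma(x,y,k)=\sigma_*(x_1,y_1)I$. Then \eqref{XY}--\eqref{La} has two Markov solutions, both strong Feller, such that $\Pb_+^{z,k}\ne\Pb_-^{z,k}$ for every $(z,k)$.
\end{Theorem}

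\begin{proof}
We regard functions on $\R^2$ as functions of $(x_1,y_1)$. First let $b=0$ and let all rates vanish. Apply Theorem \ref{thm-limit} to the two sequences $a_n^\pm=(2/\beta_n^\pm)I$. This gives two Markov solutions $\Pb_\pm^z$ for the same coefficient $\sigma_*$.

On functions of $(x_1,y_1)$, the approximating generators act as $\LL_n^\pm=\K_{\beta_n^\pm}/\beta_n^\pm$. Put $g_n^\pm=\LL_n^\pm u_0=y_1(1-1/\beta_n^\pm)$. By Proposition \ref{prop-key}(c), both sequences converge uniformly to the same continuous, compactly supported function $g=y_1(1-1/\beta_*)$. Fix a continuous function $\eta$ with $\one_{\sC}\le\eta\le\one_{\sD}$. Proposition \ref{prop-key}(a) gives $\kappa'>0$ with
\begin{equation}\label{sub}
\pm(\LL_n^\pm\varphi_n^\pm+g_n^\pm)\ge\kappa'\bigl(\eta+|\partial_{y_1}\varphi_n^\pm|\bigr).
\end{equation}
Apply It\^o's formula and let $n\to\infty$, using Proposition \ref{prop-key}(b). We obtain that
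\[
\pm\Bigl[\varphi^\pm(Z(t))+\int_0^tg(Z(s))\,\dd s\Bigr]-\kappa'\int_0^t\eta(Z(s))\,\dd s
\]
is a submartingale under $\Pb_\pm^z$.

Suppose that $\Pb_+^z=\Pb_-^z$ for some $z$. Adding the two submartingales, we find that
\[
w(Z(t))-2\kappa'\int_0^t\eta(Z(s))\,\dd s,\qquad w=\varphi^+-\varphi^-,
\]
is a submartingale. Let $\varrho_j$ be the first time at which $|Y_1|\ge j$. These times are finite almost surely and increase to infinity. The function $w$ is bounded and supported in $\sE$, so $w(Z(\varrho_j))=0$ for $j\ge33$. Optional stopping gives $\E\int_{\varrho_{33}}^{\varrho_j}\eta(Z(s))\dd s=0$ for all $j\ge33$. Thus $(X_1,Y_1)$ almost surely does not enter the interior of $\sC$ after time $\varrho_{33}$. This contradicts \eqref{support}. Hence $\Pb_+^z\ne\Pb_-^z$ for all $z$.

In the general case, Lemma \ref{lem-Gir} turns $\Pb_\pm^z$ into two Markov solutions for each $\LL_k$, which differ from every starting point. Piece them together as in the proof of Theorem \ref{thm-exist}(a). The resulting Markov solutions differ from every $(z,k)$, because \eqref{kill} recovers $\Pb_k$ from $\Pb$. They are strong Feller by Theorem \ref{thm-sF}.
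\end{proof}

\begin{Remark}
The failure of uniqueness for \eqref{basic} does not depend on Lemma \ref{lem-HZ}. For fixed $z$ the approximating laws are tight. Their coefficients agree with $\sigma_*$ outside $\{|y|\le2\delta^n\}$. The mean time spent in $\{|y|\le\e\}$ before any fixed horizon is $O(\e)$, uniformly in $n$. Hence every limit point solves \eqref{basic}, and the submartingale argument applies unchanged.
\end{Remark}

\section{Exponential ergodicity and large deviations principle}

\subsection{Exponential ergodicity}

We keep the irreducibility hypothesis of \cite{XZW}.

\begin{Assumption}\label{ass-irr}
Any two distinct regimes $k,l$ are joined by a finite chain $k=k_0,\dots,k_m=l$ of distinct regimes such that each set $\{q_{k_ik_{i+1}}>0\}$ has positive Lebesgue measure.
\end{Assumption}

\begin{Lemma}\label{lem-irr}
Under Assumption \ref{ass-irr}, every solution satisfies $\Pb(Z(t)\in O,\ \La(t)=l)>0$ for all $t>0$, all $l\in\Sb$ and all nonempty open sets $O$.
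\end{Lemma}

\begin{proof}
Let the solution start in regime $k$. In \eqref{support} we can prescribe both $\gamma(t)$ and $\int_0^t\gamma$. So \eqref{kill} gives $\Pb(Z(t)\in O,\ t<\tau)>0$.

Next, suppose that $q_{kl}>0$ on a bounded set $A$ with $|A|>0$. We show that $\Pb(\tau<t,\ \La(\tau)=l)>0$. By \eqref{kill} and \eqref{jump}, it is enough to show that under $\Pb_k$ the graph of $Z$ spends positive mean time in $\Gamma=(t/2,t)\times A$. By \eqref{L1}, for every small $r$ there is $e\in\Gamma$ such that $\Gamma$ fills at least half of $G_{e,r}(\Pi_+)$. By \eqref{support}, the graph is in $G_{e,r}(\Pi_-)$ at the time of $e$ with positive probability. Condition on this event. Modify the coefficients outside a fixed large ball, which affects the next $10r^2$ units of time with probability $O(r^2)$. By Lemma \ref{lem-occ}, the time spent in $\Gamma$ is positive with conditional probability at least $p_*-Cr^2$. This is positive for small $r$.

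The lemma follows by conditioning at the successive switches along the chain.
\end{proof}

\begin{Theorem}\label{thm-erg}
Suppose that Assumption \ref{ass-irr} holds. Let $W\ge1$ be $C^2$ in $z$, have compact level sets, and satisfy $\A W\le-\alpha_1W+\alpha_2$ for some $\alpha_1,\alpha_2>0$. Then no solution explodes. Each Markov solution has a unique invariant probability $\pi$, and there are $C,\gamma>0$ such that
\[
\sup_{|f|\le W}|P_tf(z,k)-\pi(f)|\le CW(z,k)e^{-\gamma t}\qquad\text{for all }t\ge0\text{ and all }(z,k).
\]
\end{Theorem}

\begin{proof}
Dynkin's formula up to $T_n$ gives $\zeta=\infty$ and $P_tW\le e^{-\alpha_1t}W+\alpha_2/\alpha_1$. Fix a state $(z_0,k_0)$ and let $\mu=P_1((z_0,k_0),\cdot)$. By Lemma \ref{lem-irr}, $\mu$ has full support. If $\mu(A)>0$, then $P_1\one_A>0$ on a nonempty open set by Theorem \ref{thm-sF}. Hence $P_2\one_A>0$ everywhere. So the skeleton chain is Feller and $\mu$-irreducible, and all compact sets are petite for it \citep[Theorem 3.4]{MT1}. Together with the drift condition, this is the hypothesis of \citet[Theorem 6.1]{MT3}, which gives the stated convergence.
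\end{proof}

\subsection{Large deviations principle}

\begin{Theorem}\label{thm-LDP}
In the setting of Theorem \ref{thm-erg}, suppose that $\A W/W\to-\infty$ as $|z|+k\to\infty$. Then for each Markov solution the occupation measures $t^{-1}\int_0^t\delta_{(Z(s),\La(s))}\dd s$ satisfy the Donsker--Varadhan large deviations principle in the $\tau$-topology. The process-level empirical measures satisfy it in the $\tau_p$-topology. Both hold uniformly for initial states in compact sets.
\end{Theorem}

\begin{proof}
We use \citet[Theorem 2.1]{Wu}. For a strong Feller, topologically transitive process, it derives these principles from the following condition. For each $\gamma>0$ there is a compact set $K$ such that, for all $T$, the function $\E^{z,k}e^{\gamma\tau_K(T)}$ is locally bounded, where $\tau_K(T)$ is the first time after $T$ at which the process is in $K$.

Theorem \ref{thm-sF} and Lemma \ref{lem-irr} give the first two hypotheses. Choose $K$ so that $\A W\le-\gamma W$ outside $K$. Then $e^{\gamma t}W(Z(t),\La(t))$ is a local supermartingale until $K$ is hit. Therefore $\E^{z,k}e^{\gamma\tau_K(T)}\le e^{\gamma T}P_TW(z,k)$, which is locally bounded.
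\end{proof}

\subsection{Examples}

\begin{Example}\label{ex-harm}
Let $\Sb$ be finite and $V(x,k)=|x|^2/2$. Let $c$ be bounded and Borel, with $\langle cy,y\rangle\ge c_0|y|^2$ for some $c_0>0$. Let $\sigma$ and the rates be arbitrary, subject to Assumptions \ref{ass} and \ref{ass-irr}. In particular, the rates may grow at any speed. For small $\e>0$, the function $F=|z|^2/2+\e\langle x,y\rangle$ satisfies $\LL_kF\le C-C^{-1}|z|^2$. The function $W=e^{\alpha F}$ does not depend on $k$, so
\[
\A W/W=\alpha\LL_kF+\tfrac12\alpha^2|\sigma^T(y+\e x)|^2 .
\]
This tends to $-\infty$ when $\alpha>0$ is small. Theorems \ref{thm-erg} and \ref{thm-LDP} thus apply to every Markov solution.
\end{Example}

\begin{Example}\label{ex-two}
Let $d=1$ and let there be a single regime. For a function $F$ on $\R^2$ write $F^{(r)}(x,y)=F(x/r^3,y/r)$.

\begin{Proposition}
Let $V$ and $c$ satisfy Assumption \ref{ass}, and let $\sigma=\sigma_*^{(r)}$. For all small $r>0$, the system \eqref{XY} has two Markov solutions with no common invariant probability measure.
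\end{Proposition}

\begin{proof}
Take $r$ so small that $r|b|\le\kappa'$ on $[-32r^3,32r^3]\times[-32r,32r]$. Let $\widehat\LL_n^\pm$ be the generator with drift $b$ and $a=2/(\beta_n^\pm)^{(r)}$. After rescaling, the gradient term in \eqref{sub} absorbs the drift, so
\[
\pm\bigl(r^2\widehat\LL_n^\pm(\varphi_n^\pm)^{(r)}+(g_n^\pm)^{(r)}\bigr)\ge\kappa'\eta^{(r)} .
\]
The two Markov solutions given by Theorem \ref{thm-limit} therefore satisfy
\[
\pm\E_\pm^z\int_0^tg^{(r)}(Z(s))\,\dd s\ge\kappa'\,\E_\pm^z\int_0^t\eta^{(r)}(Z(s))\,\dd s-2r^2\|\varphi^\pm\|_\infty .
\]
Let $\pi_\pm$ be an invariant probability for $\Pb_\pm$. Integrate against $\pi_\pm$, divide by $t$, and let $t\to\infty$. This gives $\pm\pi_\pm(g^{(r)})\ge\kappa'\pi_\pm(\eta^{(r)})$, which is positive by Lemma \ref{lem-irr}. Hence $\pi_+\ne\pi_-$.
\end{proof}

Combining this with Example \ref{ex-harm}, we see that for small $r$ the oscillator
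\[
\dd X=Y\,\dd t,\qquad\dd Y=-(X+Y)\,\dd t+\sigma_*(X/r^3,Y/r)\,\dd B
\]
has two strong Feller, exponentially ergodic Markov solutions with different invariant measures.
\end{Example}

\end{document}
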